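\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large\textbf{Minimal oscillation and maximal drift\\ of generalized Sudler products}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $P_N(\alpha)=\prod_{n=1}^N|2\sin(\pi a_n\alpha)|$ for an increasing sequence of positive integers $(a_n)$ and a typical real $\alpha$. We prove that among all sequences of polynomial growth, Sudler's choice $a_n=n$ has the smallest almost everywhere oscillation, in the sense of Lubinsky's integral test. In particular, for every such sequence and almost every $\alpha$, the product both rises and falls by factors exceeding $N^{\log\log N}$ infinitely often. We also show that $\log P_N$, although it has mean zero, can tend to $+\infty$ or to $-\infty$ in measure at any rate $o(\sqrt N\log\log N)$. Both results are best possible.
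\end{abstract}

\section{Introduction and statement of results}

Let $a_1<a_2<\cdots$ be positive integers. The trigonometric product
\begin{equation}\label{product}
P_N(\alpha)=\prod_{n=1}^N|2\sin(\pi a_n\alpha)|
\end{equation}
goes back to Erd\H os and Szekeres \cite{ESZ}. The special case $a_n=n$, named after Sudler \cite{SU}, is by now well understood, because it can be analyzed with continued fractions. At badly approximable $\alpha$ the Sudler product stays between two fixed powers of $N$, as shown by Lubinsky \cite{LU}, and at the golden mean it is even bounded away from zero \cite{GKN}. Under a regularity condition on $\alpha$, Aistleitner and Borda \cite{AB} located its extreme values by means of the Ostrowski expansion, and evaluated them with high precision in terms of the partial quotients.

For typical $\alpha$ the partial quotients are unbounded, and the oscillation is larger. Let $\varphi$ be a positive nondecreasing function on $(0,\infty)$. If $a_n=n$, then for almost every $\alpha$,
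\begin{equation}\label{lubinsky}
\limsup_{N\to\infty}\frac{|\log P_N(\alpha)|}{\log N\cdot\varphi(\log\log N)}=
\begin{cases}0&\text{if }\sum_j1/\varphi(j)<\infty,\\ \infty&\text{if }\sum_j1/\varphi(j)=\infty.\end{cases}
\end{equation}
This criterion is due to Lubinsky \cite{LU}; see \cite[Section 2.2]{BO} for a form that implies \eqref{lubinsky}.

Much less is known for other exponents. Lacunary and random sequences give far larger fluctuations \cite{AHL,ALPST}. For a general sequence one can look at a single factor: we have $\liminf n\|a_n\alpha\|=0$ almost everywhere \cite[Theorem 1]{HM}, and so $\limsup|\log P_N(\alpha)|/\log N\ge1/2$. By the Borel--Cantelli lemma, single factors cannot give more than the order $\log N$. This leaves open whether some choice of exponents makes \eqref{product} behave at almost every $\alpha$ as the Sudler product does at the golden mean, or at least improves on \eqref{lubinsky}. At the other extreme, $\log P_N$ has mean zero, and G\'al's theorem on GCD sums \cite{GA} gives\footnote{We write $x\ll y$ or $x=O(y)$ if $|x|\le Cy$. The constant $C$ is absolute unless a dependence is shown by a subscript.}
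\begin{equation}\label{gal}
\left(\int_0^1(\log P_N(\alpha))^2\,\mathrm{d}\alpha\right)^{1/2}\ll\sqrt N\log\log N .
\end{equation}
One may ask how far from its mean the bulk of the distribution of $\log P_N$ can lie.

Our first result answers the first question for all sequences of polynomial growth. We put $P_0=1$.

\begin{thm}\label{thm1}
Let $(a_n)$ be an increasing sequence of positive integers such that $a_n\le n^B$ for some $B$ and all large $n$. Let $\varphi$ be positive and nondecreasing, with $\sum_j1/\varphi(j)=\infty$. Then for almost every $\alpha$ and for both signs $\sigma=\pm1$,
\begin{equation}\label{main}
\limsup_{N\to\infty}\ \frac{\max_{0\le M<N}\sigma\log(P_N(\alpha)/P_M(\alpha))}{\log N\cdot\varphi(\log\log N)}=\infty .
\end{equation}
In particular, for almost every $\alpha$,
\[
\limsup_{N\to\infty}\frac{|\log P_N(\alpha)|}{\log N\cdot\varphi(\log\log N)}=\infty .
\]
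\end{thm}

By \eqref{lubinsky}, the condition on $\varphi$ cannot be weakened. The divergence half of Lubinsky's criterion thus requires no arithmetic property of the exponents, and the Sudler product is extremal. For example, the set of $\alpha$ at which $P_N(\alpha)$ stays between two powers of $N$ is a null set for every sequence of polynomial growth.

Our second result answers the second question.

\begin{thm}\label{thm2}
Let $\sigma=\pm1$, and let $\omega(N)>0$ satisfy $\omega(N)=o(\log\log N)$. There is an increasing sequence of positive integers $(a_n)$ for which
\[
\frac{\sigma\log P_N(\alpha)}{\sqrt N\,\omega(N)}\to\infty\qquad\text{in measure on }[0,1],\text{ as }N\to\infty .
\]
\end{thm}

By \eqref{gal} and Chebyshev's inequality, this is impossible with $\omega(N)=\log\log N$. Note that the convergence holds along the full sequence of indices. For the sums $\sum_{n\le N}\cos(2\pi a_n\alpha)$, Parseval's identity rules out such behavior already for $\omega=1$, so the effect is caused by the higher harmonics of $\log|2\sin(\pi x)|$.

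\begin{remark}
We do not know whether the growth condition in Theorem \ref{thm1} can be dropped. Also, \eqref{main} concerns rises and falls, and does not assert that $\log P_N(\alpha)$ itself takes large values of both signs. We leave open whether $\liminf P_N(\alpha)=0$ and $\limsup P_N(\alpha)=\infty$ hold almost everywhere for every increasing sequence. Theorem \ref{thm2} shows that the analogous statement in measure fails in both directions.
\end{remark}

Let us compare our methods with earlier work. Metric lower bounds obtained by dilating the level sets of an exponential sum appear in the work of Aistleitner, Hofer and Larcher \cite{AHL} and of Aistleitner and Larcher \cite{AL} on discrepancy, and the relevance of additive energy was pointed out in \cite{AL2}. We use the same starting point. Those arguments lose a factor $N^{\varepsilon}$, whereas Theorem \ref{thm1} allows us to lose only a constant. This makes the overlaps of the dilates the central issue. For general sets these overlaps can be severe, as in Marstrand's counterexample to Khintchine's conjecture \cite{MA}; see also the problem posed in \cite{AHL}. We control them using Sanders' form of the Bogolyubov--Ruzsa lemma \cite{SA}. A second issue is that a large exponential sum does not by itself make the particular sum $\log P_N(\alpha)$ large. The proof of Theorem \ref{thm2} combines the multiplicative sets of G\'al \cite{GA} with random rounding of Fej\'er kernels, a device used for the Erd\H os--Szekeres problem in \cite{BC}.

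Section \ref{sec2} explains the main ideas and relates shifted products to exponential sums. Section \ref{sec3} contains the key estimate for large values of exponential sums. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Shifted products and exponential sums}\label{sec2}

We write $\T=\mathbb{R}/\Z$, $\lambda$ for Lebesgue measure, $\|x\|$ for the distance to the nearest integer, and $e(x)=e^{2\pi ix}$. The letter $p$ denotes a prime. For $E\subseteq\T$, the set $n^{-1}E=\{x:nx\in E\}$ has the same measure as $E$. We put
\begin{equation}\label{fourier}
f(x)=\log|2\sin(\pi x)|=-\sum_{m=1}^\infty\frac{\cos(2\pi mx)}{m},
\end{equation}
so that $\int f^2=\pi^2/12<1$. The Fej\'er kernel $\Phi_K(x)=\sum_{|u|<K}(1-|u|/K)e(ux)$ has integral $1$ and satisfies $0\le\Phi_K(x)\le\min\{K,1/(4K\|x\|^2)\}$.

\subsection{The heuristic picture}

Let $S$ be a sum of $k$ exponentials with distinct integer frequencies. By \eqref{fourier}, we should look for $m$ with $|S(m\alpha)|\ge tm$, where $t$ is the desired size of the oscillation. By Parseval's identity, there is a level $k/A$ which $|S|$ exceeds on a set $E$ of measure roughly $A^2/k$. If the sets $m^{-1}E$ with $m\le k/(At)$ were disjoint, their union would have measure $A/t$. Summing over the dyadic values $k\le N$ would give probability at least $(\log N)/t$, which is the Cauchy tail behind \eqref{lubinsky}.

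When $a_n=n$, disjointness is achieved by passing to reduced fractions. In general we may lose a power of $\log A$, since we have gained a factor $A$. We write $m=pn$ with a large prime $p$ and a small cofactor $n$. Different primes act almost independently. For the cofactors we cover $E$ by translates of Bohr sets, and prove a substitute for the disjointness of Farey arcs.

Finally, consider a short block of consecutive terms far out in the sequence. Its first term acts as a random shift of the corresponding product. Among many such blocks, one receives a favorable shift.

For Theorem \ref{thm2} we use that a Fej\'er kernel without its constant term is close to $-1$ with high probability. Rounding its coefficients to $0$ and $1$ creates noise that hides this bias. If the frequencies are nearly invariant under multiplication by small integers, however, then the harmonics in \eqref{fourier} amplify the bias by a factor of order $\log\log N$, and do not amplify the noise.

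\subsection{Favorable shifts}

\begin{lem}\label{shiftlemma}
Let $k\ge4$ and $t\ge100$. Let $y_1,\dots,y_\kappa\in\T$ with $\kappa\le k$ satisfy $|\sum_ne(my_n)|\ge tm/2$ for some $m\ge1$. For each $\sigma=\pm1$ there is $\xi\in\T$ such that
\[
\sigma\sum_{n=1}^\kappa f(y_n+\xi+\delta_n)\ge\frac t{20}\qquad\text{whenever all }|\delta_n|\le2k^{-5}.
\]
\end{lem}

\begin{proof}
The function $F(x)=\sum_nf(y_n+x)$ has mean zero and $L^2$ norm at most $k$, and its $m$-th Fourier coefficient has modulus at least $t/4$. Hence $\int\max\{\sigma F,0\}=\frac12\int|F|\ge t/8$. By the Cauchy--Schwarz inequality, $\sigma F\ge t/16$ on a set of measure at least $(t/(16k))^2>2k^{-2}$. This set contains a point $\xi$ with $\|y_n+\xi\|\ge k^{-3}$ for all $n$. Since $|f'(x)|\le1/\|x\|$, the perturbations $\delta_n$ change the sum by at most $k\cdot2k^{-5}\cdot2k^3\le1$.
\end{proof}

\section{Large values of exponential sums}\label{sec3}

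In this section $B$ and $L$ are positive integers, $L$ is sufficiently large, and $1\le t\le L^2$. We are given distinct integers $b_1,\dots,b_{4^L}$ with $|b_n|\le2^{BL}$, and we put $S_k(x)=\sum_{n\le k}e(b_nx)$. Our goal is the following statement.

\begin{prop}\label{key}
There is a trigonometric polynomial $X$ such that:
\begin{enumerate}
\item[(i)] $0\le X\le4^L$, $\int X\gg\min\{1,L/t\}$, and $\Var X\ll_B\int X$;
\item[(ii)] every nonzero frequency $u$ of $X$ satisfies $2^{L/4}\le|u|\le2^{(2B+12)L}$;
\item[(iii)] if $X(\alpha)>2^{-L}$, then $|S_k(m\alpha)|\ge tm/2$ for some $k\le4^L$ and $m\ge1$.
\end{enumerate}
\end{prop}

\subsection{Large primes}

For each prime $p\in[2^{L/4},4^L]$, let
\[
F_p=\{y\in\T:\ |S_k(ny)|\ge tpn\text{ for some }1\le n,k\le4^L\}.
\]

\begin{lem}\label{primelemma}
Proposition \ref{key} follows from the estimate
\begin{equation}\label{goal}
\sum_{2^{L/4}\le p\le4^L}\lambda(F_p)\gg\min\{1,L/t\}.
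\end{equation}
\end{lem}

\begin{proof}
Let $\delta=2^{-(B+5)L}$, $K=\delta^{-2}$, $g_p=1_{F_p}*\Phi_K$ and $X(\alpha)=\sum_pg_p(p\alpha)$. Since $0\le g_p\le1$, we have $0\le X\le4^L$. Moreover $\int X=\sum_p\lambda(F_p)$, and (ii) holds. A nonzero frequency of $X$ is divisible by at most $8B+48$ of our primes. The Cauchy--Schwarz inequality and Parseval's identity therefore give
\[
\Var X\le(8B+48)\sum_p\int g_p^2\le(8B+48)\int X .
\]
The mass of $\Phi_K$ outside $[-\delta,\delta]$ is at most $\delta/2$. So if $X(\alpha)>2^{-L}$, then $\|p\alpha-y\|\le\delta$ for some $p$ and some $y\in F_p$. With the corresponding $n$ and $k$,
\[
|S_k(pn\alpha)|\ge tpn-2\pi k2^{BL}n\delta\ge tpn-1\ge tpn/2 .\qedhere
\]
\end{proof}

\subsection{The structure of level sets}

\begin{lem}\label{levellemma}
For each $k\le4^L$ there is an integer $s\ge1$ with $A=2^s\le4\sqrt k$ such that $E=\{x:|S_k(x)|\ge k/A\}$ has measure at least $A^2/(10s^2k)$.
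\end{lem}

\begin{proof}
Otherwise, splitting the values $|S_k|\ge\sqrt k/2$ into dyadic ranges, we would get
\[
k=\int|S_k|^2\le\frac k4+\sum_{s\ge1}\frac{4k^2}{4^s}\cdot\frac{4^s}{10s^2k}<k .\qedhere
\]
\end{proof}

\begin{definition}
A \emph{$(k,w)$-cell} is a set $\{x\in\T:\nu(x-\gamma)\le1\}$, where $\gamma\in\T$, and $\nu(x)=\max_lN_l\|h_lx\|$ is defined by finitely many integers $h_l$ and $N_l\ge1$ and satisfies
\begin{equation}\label{volume}
\lambda\{x:\nu(x)\le R\}\le(150R)^w/k\qquad\text{for all }R\ge1 .
\end{equation}
\end{definition}

Note that $\nu$ is even and subadditive. We shall use three results of additive combinatorics. Let $\cA\subset\Z$ be finite and nonempty, and let $Q\ge2$. The energy of $\cA$ is $\int|\sum_{a\in\cA}e(ax)|^4\,\mathrm{d}x$.
\begin{itemize}
\item If the energy is at least $|\cA|^3/Q$, then some $\cA'\subseteq\cA$ has $|\cA'|\ge Q^{-O(1)}|\cA|$ and $|\cA'+\cA'|\le Q^{O(1)}|\cA'|$ (Balog--Szemer\'edi--Gowers, see \cite{TV}).
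\item If $|\cA+\cA|\le Q|\cA|$, then $|3\cA-2\cA|\le Q^5|\cA|$, where the multiples denote iterated sumsets (Pl\"unnecke--Ruzsa, see \cite{TV}).
\item If $|\cA+\cA|\le Q|\cA|$, then $2\cA-2\cA$ contains a progression $G=\{\sum_{l\le d}x_lh_l:x_l\in\Z,\ |x_l|\le N_l\}$ with $|G|=\prod_l(2N_l+1)$, $d\ll\log^7(2Q)$ and $|G|\ge\exp(-O(\log^7(2Q)))|\cA|$ (Sanders \cite[Theorem 1.1]{SA}).
\end{itemize}

\begin{lem}\label{celllemma}
Let $C_0$ be a sufficiently large absolute constant. In the situation of Lemma \ref{levellemma}, put $w=C_0s^{C_0}$. Then a subset of $E$ of measure at least $\lambda(E)/2$ is covered by at most $e^w$ $(k,w)$-cells.
\end{lem}

\begin{proof}
Suppose that a subset of $\{b_1,\dots,b_k\}$ has energy at least $k^3A^{-11}$. It then has at least $kA^{-4}$ elements. The three results above give a further subset $\cA'$ and a progression $G$, and some translate of $G$ contains at least $|\cA'||G|/|\cA'+G|$ elements of $\cA'$. Thus, with a number $v$ satisfying $s\le v\ll s^7$, at least $e^{-v}k$ elements of our subset lie in a translate of a progression $G$ with $d\le v$ and $e^{-v}k\le|G|\le e^vk$.

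We remove such pieces one at a time. After at most $e^v$ steps, the remainder has energy less than $k^3A^{-11}$. The exponential sum of the remainder has modulus at least $k/(2A)$ on a set of measure at most $16A^{-7}/k\le\lambda(E)/2$. At every other point of $E$, the exponential sum $S$ of one of the pieces satisfies $|S|\ge\delta k$, where $\delta=e^{-v}/(2A)$.

Fix a piece and its progression $G$, and let $\nu(x)=\max_lN_l\|h_lx\|$. If $\nu(x)\le1/6$, then $|\sum_{b\in G}e(bx)|\ge2^{-d}|G|$, as this sum is a product of Dirichlet kernels. Hence $\lambda\{\nu\le1/6\}\le4^d/|G|$. Cutting each interval $[-R/N_l,R/N_l]$ into $\lceil12R\rceil$ equal parts, we cover $\{\nu\le R\}$ by at most $(13R)^d$ translates of $\{\nu\le1/6\}$. This proves \eqref{volume} for any $w\ge v$. Cutting the circle into $\lceil N_l/\eta\rceil$ equal arcs for each $l$, we similarly get $\lambda\{\nu\le\eta\}\ge\eta^d/|G|$ for $0<\eta\le1$.

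Take $\eta=\delta/(4\pi v)$, and consider points $\gamma$ with $|S(\gamma)|\ge\delta k$ whose mutual $\nu$-distances exceed $1$. The sets $\{x:\nu(x-\gamma)\le\eta\}$ are disjoint. On them $|S|\ge\delta k/2$, because $\big||S(x)|-|S(y)|\big|\le2\pi vk\,\nu(x-y)$. As $\int|S|^2\le k$, there are at most $4e^v\delta^{-2}\eta^{-v}=\exp(O(v^2))$ such points. The cells centered at a maximal family of them cover $\{|S|\ge\delta k\}$. Summing over the pieces finishes the proof.
\end{proof}

\subsection{Roots and rational dilates of a cell}

The next lemma replaces the fact that only one of the fractions $j/p$ is not reduced.

\begin{lem}\label{rootlemma}
Let $w$ be sufficiently large, $Z\ge e^{20w}$, $2Z\le H\le\exp(\log^4Z)$ and $H^{12w}<k$. Let $\Gamma$ be a $(k,w)$-cell. For $x\in\T$, let $R_p(x)$ be the number of $\zeta\in\T$ with $p\zeta=x$ such that
\[
v\zeta\in u\Gamma:=\{uy:y\in\Gamma\}\qquad\text{for some integers }1\le u,v\le H\text{ with }p\nmid v .
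\]
Then $\sum_{Z<p\le2Z}R_p(x)/p\le3\sqrt Z$ for all $x$ outside a set of measure at most $e^{-\sqrt Z}/k$.
\end{lem}

\begin{proof}
Let $\nu$ and $\gamma$ define $\Gamma$. All primes below lie in $(Z,2Z]$. Always $R_p(x)\le p$, and a root $\zeta$ counted by $R_p(x)$ satisfies
\begin{equation}\label{root}
\nu(v\zeta-u\gamma)\le H,\qquad\nu(vx-pu\gamma)\le H^2 .
\end{equation}

\medskip
\noindent\textbf{Case 1.} Assume that no integer $1\le q\le H^3$ satisfies $\nu(q\gamma)\le2H^3$. If two triples $(p,u,v)$ and $(p',u',v')$ occur for the same $x$, then \eqref{root} gives $\nu((puv'-p'u'v)\gamma)\le2H^3$, and so $pu/v=p'u'/v'$. The reduced numerator of this common fraction is at most $H^2$, and it is divisible by every $p$ with $R_p(x)>0$. There are thus at most $2\log^3Z$ such primes, and the claim holds for all $x$.

\medskip
\noindent\textbf{Case 2.} Assume that such a $q$ exists. The primes dividing $q$ contribute at most $3\log^3Z$, and we discard them. For the other primes, \eqref{root} shows with $n=qv$ that each counted root satisfies
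\begin{equation}\label{homog}
\nu(n\zeta)\le H^5\qquad\text{for some }1\le n\le H^4\text{ with }p\nmid n .
\end{equation}
Call an index $l$ \emph{long} if $N_l>H^{11}$, and let $\mathcal{Q}$ be the set of remaining primes which divide $h_l$ for every long $l$. If $\zeta\ne\zeta'$ are both counted by $R_p(x)$, then $nn'(\zeta-\zeta')$ has order $p$, and $\nu(nn'(\zeta-\zeta'))\le2H^9$. Hence $N_l\le2H^9p\le H^{11}$ whenever $p\nmid h_l$, which means that $p\in\mathcal{Q}$. The primes outside $\mathcal{Q}$ therefore contribute at most $\sum_{Z<p\le2Z}1/p\le1$.

Let $r=\lceil\sqrt Z\rceil$. It remains to bound the measure of the set of $x$ with $R_p(x)>0$ for $r$ distinct primes $p_1,\dots,p_r\in\mathcal{Q}$. Let $D=p_1\cdots p_r$, and let $n_1,\dots,n_r$ be as in \eqref{homog}. Fix a long $l$, and let $y$ be a real representative of $(h_l/D)x$. By \eqref{homog} we have $\|n_j(D/p_j)y\|\le H^5/N_l$. So $y$ is within $H^6/(n_jDN_l)$ of a fraction with denominator $n_jD/p_j$. The fractions belonging to $j$ and $j'$ differ by at most
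\[
\frac{2H^{10}}{n_jn_{j'}DN_l}<\frac1{n_jn_{j'}D},
\]
and hence they all coincide. Their reduced denominator divides each $n_jD/p_j$, so it is coprime to $D$ and divides $n_1$. We conclude that
\begin{equation}\label{contract}
\|n_1(h_l/D)x\|\le\frac{H^6}{DN_l}\qquad\text{for every long }l .
\end{equation}

Multiplication by $n_1$ and by $D$ preserves measure. The set defined by \eqref{contract} therefore has the same measure as
\[
V=\{x:\|h_lx\|\le H^6/(DN_l)\text{ for every long }l\}.
\]
The $D$-fold sumset of $V$ lies in $\{\nu\le H^{11}\}$, which has measure at most $H^{12w}/k<1$ by \eqref{volume}. The Raikov--Kneser inequality \cite{KN} states that $\lambda(V_1+V_2)\ge\min\{1,\lambda(V_1)+\lambda(V_2)\}$ for nonempty compact $V_1,V_2\subseteq\T$. It gives $\lambda(V)\le H^{12w}/(Dk)$. We now sum over $n_1$ and over the $r$-element subsets of $\mathcal{Q}$, for which $\sum1/D\le1/r!$. The exceptional set has measure at most
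\[
\frac{H^{12w+4}}{r!\,k}\le\frac{\exp(\log^5Z)}{r!\,k}\le\frac{e^{-\sqrt Z}}k .\qedhere
\]
\end{proof}

\subsection{Key estimate for dilates}

\begin{prop}\label{overlap}
Let $C_0$ be a sufficiently large absolute constant, and let $L$ be large in terms of $C_0$. Let $2\le2^s\le L^5$, $w=C_0s^{C_0}$, $W=2^{L/(20w)}$ and $\mu\ge1/5$. Let $I$ be a set of integers in $(L,2L]$, and let $T>0$ be such that $Y_i:=2^i/T\in[\sqrt W,W]$ for all $i\in I$. For $i\in I$, let $E_i$ be a set of measure $\mu2^{-i}$ which is covered by at most $e^w$ $(2^i,w)$-cells. Then
\[
\lambda\bigg(\bigcup_{i\in I}\ \bigcup_{1\le n\le Y_i}n^{-1}E_i\bigg)\gg\frac{\mu|I|}{wT}.
\]
\end{prop}

\begin{proof}
The implied constants in this proof do not depend on $C_0$. Put $z=e^{20w}$, and let $Z$ run through $z,2z,4z,\dots$. Write $n_Z$ for the largest divisor of $n$ composed of primes at most $2Z$. Let $\cM_i$ be the set of $n\in(Y_i/2,Y_i]$ which have no prime factor $p\le z$ and satisfy $n_Z\le\exp(\log^4Z)$ for all $Z$.

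Since $w$ is at most a fixed power of $\log L$, the ratio $\log Y_i/\log z$ is large. By the fundamental lemma of sieve theory, the first condition leaves $\gg Y_i/\log z$ integers. Also
\[
\sum_{n\le Y_i}\log n_Z\le Y_i\sum_{p\le2Z}\frac{\log p}{p-1}\ll Y_i\log Z,
\]
so the second condition removes $\ll Y_i\sum_Z\log^{-3}Z\ll Y_i/\log^2z$ of them. Therefore
\begin{equation}\label{firstmoment}
\sum_{n\in\cM_i}\lambda(n^{-1}E_i)\gg\frac{\mu}{wT}.
\end{equation}

The sets $\cM_i$ are disjoint. Suppose that $\theta\in n^{-1}E_i\cap n'^{-1}E_{i'}$ with distinct $n\in\cM_i$ and $n'\in\cM_{i'}$. Let $p$ be the largest prime with $\ord_pn\ne\ord_pn'$, and name the two pairs so that $\ord_pn>\ord_pn'$. We then \emph{delete} $\theta$ from $n^{-1}E_i$. After all deletions the sets are disjoint, so it suffices to show that for each $i$ at most half of the sum \eqref{firstmoment} is deleted.

In the above situation $p\mid n$, so $Z<p\le2Z$ for some $Z<W$. Let $H=\min\{\exp(\log^4Z),2W\}$. Then $H\ge2Z$ and $H^{12w}<2^L$. Write $n'/(n/p)=v/u$ in lowest terms. By the choice of $p$ we have $u\mid n_Z$, $v\mid n'_Z$ and $p\nmid v$; in particular $u,v\le H$. The point $\zeta=(n/p)\theta$ satisfies
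\[
p\zeta\in E_i,\qquad v\zeta=un'\theta\in u\Gamma
\]
for one of the cells $\Gamma$ covering $E_{i'}$. Since $n'/n=v/(up)$, we also have $2^{|i-i'|}\le2H^2$. For given $i$ and $Z$, only $O(e^w\log^4Z)$ cells $\Gamma$ can therefore occur.

Fix $i$, $Z$ and $\Gamma$, and let $R_p$ be as in Lemma \ref{rootlemma}. The map $\theta\mapsto\zeta$ preserves measure, so the part of $n^{-1}E_i$ deleted on account of $p$ and $\Gamma$ has measure at most $\int_{E_i}R_p/p$. By that lemma,
\[
\sum_{Z<p\le2Z}\int_{E_i}\frac{R_p}{p}\le3\sqrt Z\,\mu2^{-i}+Ze^{-\sqrt Z}\cdot2H^22^{-i}\ll\sqrt Z\,\mu2^{-i}.
\]
Each such $p$ divides at most $Y_i/Z$ elements of $\cM_i$. The total measure deleted from \eqref{firstmoment} is thus
\[
\ll\frac\mu T\sum_Z\frac{e^w\log^4Z}{\sqrt Z}\ll\frac\mu T\,e^wz^{-1/4}=\frac\mu T\,e^{-4w}.
\]
This is small enough when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
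We fix $C_0$ and prove \eqref{goal}. Apply Lemma \ref{levellemma} with $k=2^i$ for each $i\in(L,2L]$.

Suppose first that $A>L^5$ for some $i$. Then $M=k/(At)$ lies in $[2^{L/4+1},4^L]$, and $E\subseteq F_p$ for all $p\in(M/2,M]$. Hence
\[
\sum_p\lambda(F_p)\gg\frac ML\cdot\frac{A^2}{L^2k}=\frac A{tL^3}\ge1 .
\]

Otherwise, since $\sum_s1/(2s^2)<1$, the same value $A=2^s\le L^5$ occurs for all $i$ in a set $I$ with $|I|\ge L/(2s^2)$. Put $\mu=A^2/(20s^2)\ge1/5$, and let $w$ and $W$ be as in Proposition \ref{overlap}. For $i\in I$, Lemma \ref{celllemma} gives a set $E_i$ of measure exactly $\mu2^{-i}$, covered by at most $e^w$ $(2^i,w)$-cells, on which $|S_{2^i}|\ge2^i/A$. Let $M_i=2^i/(At)$ and
\[
I_p=\{i\in I:\ M_i/W\le p\le M_i/\sqrt W\}.
\]
The primes with $I_p\ne\emptyset$ lie in $[2^{L/4},4^L]$. If $i\in I_p$ and $n\le M_i/p$, then $n^{-1}E_i\subseteq F_p$. Proposition \ref{overlap} with $T=Atp$ gives $\lambda(F_p)\gg\mu|I_p|/(wAtp)$. By Mertens' theorem, the sum of $1/p$ over $[M_i/W,M_i/\sqrt W]$ is at least $1/(80w)-O(1/L)\gg1/w$. Consequently
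\[
\sum_p\lambda(F_p)\gg\frac{\mu|I|}{w^2At}\gg\frac{2^s}{s^4w^2}\cdot\frac Lt\gg\frac Lt .
\]
This proves \eqref{goal}, and Lemma \ref{primelemma} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Throughout this section $a_n\le n^B$ for all large $n$, where $B$ is an integer. For a large integer $L$ we put $k=4^L$ and $K=k^{10}$. A \emph{block} is a string $a_{M+1},\dots,a_{M+k}$ with $k\mid M$ and $M+k\le k^{40}$. Its \emph{start} is $a_{M+1}$, its \emph{offsets} are $b_n=a_{M+n}-a_{M+1}$, and its \emph{diameter} is $b_k$.

\subsection{Blocks with independent shifts}

\begin{lem}\label{blocklemma}
If $L$ is large, then there are an integer $\Lambda$ and $k^{13}$ blocks of diameter at most $\Lambda$, with starts $x_r$, such that the numbers $ux_r$ with $0<|u|<K$ and $1\le r\le k^{13}$ are at mutual distance at least $k^5\Lambda$.
\end{lem}

\begin{proof}
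There are $k^{39}$ blocks, and their diameters are at most $k^{40B}$. So for some power of two $\Lambda$, there are $\gg_Bk^{39}/L$ blocks with diameter in $(\Lambda/2,\Lambda]$. Their starts are more than $\Lambda/2$ apart. We choose among them greedily. A new start $x$ is admissible if it has distance at least $k^5\Lambda$ from $0$ and from all $vx_r/u$, where $x_r$ was chosen earlier and $1\le u,v<K$. These conditions exclude at most $(k^{13}K^2+1)(4k^5+1)\ll k^{38}$ starts, so we can make $k^{13}$ choices.
\end{proof}

Fix these blocks and a number $t\ge100$. We say that a block is \emph{active} at $\alpha$ if its offsets satisfy $|\sum_{n\le\kappa}e(mb_n\alpha)|\ge tm/2$ for some $\kappa\le k$ and $m\ge1$. Let $\Omega$ be the set of $\alpha$ at which at least $k^{11}$ of the chosen blocks are active.

\begin{lem}\label{transfer}
Let $\sigma=\pm1$. For all $\alpha\in\Omega$ outside a set of measure at most $8/k$, there are $M<N\le k^{40}$ with $\sigma\log(P_N(\alpha)/P_M(\alpha))\ge t/20$.
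\end{lem}

\begin{proof}
Divide $[0,1]$ into intervals of length $\eta=1/(k^5\Lambda)$. Let $J$ be one which contains a point $\alpha_0\in\Omega$, and let $\mathcal{R}$ index $k^{11}$ blocks active at $\alpha_0$. For $r\in\mathcal{R}$, let $\xi_r$ be the shift given by Lemma \ref{shiftlemma} for the points $y_n=b_n\alpha_0$, $n\le\kappa$, of that block. If $\alpha\in J$ is irrational and $\|x_r\alpha-\xi_r\|\le k^{-5}$, then modulo one
\[
a_{M+n}\alpha=b_n\alpha_0+\xi_r+\delta_n,\qquad|\delta_n|\le\Lambda\eta+k^{-5}=2k^{-5},
\]
and the conclusion holds with $N=M+\kappa$.

If there is no such $r$, then $G(\alpha)=\sum_{r\in\mathcal{R}}(\Phi_K(x_r\alpha-\xi_r)-1)$ is at most $-3|\mathcal{R}|/4$. The frequencies of $G$ are $1/\eta$-separated. The mean value theorem of Montgomery and Vaughan \cite{MV} bounds $\int_J|G|^2$ by $2\eta$ times the sum of the squared moduli of the coefficients, hence by $4\eta K|\mathcal{R}|$. The exceptional part of $J$ thus has measure at most $8\eta K/|\mathcal{R}|=8\eta/k$. Summing over $J$ gives the claim.
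\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $\varphi(1)\ge1$. It suffices to show that the upper limit in \eqref{main} is positive almost everywhere. Indeed, this can then be applied to $\varphi(x)(1+\sum_{j\le x}1/\varphi(j))$, whose reciprocals also have a divergent sum.

The indices with $\varphi(j)>2^j$ contribute a finite amount to $\sum1/\varphi(j)$. Fix $j_0$ with $2^{j_0}>4(160B+12)$. There is a set $\mathcal{J}$ of large integers, contained in one residue class modulo $j_0$, such that $\varphi(j)\le2^j$ on $\mathcal{J}$ and $\sum_{j\in\mathcal{J}}1/\varphi(j)=\infty$.

For $j\in\mathcal{J}$ take $L=2^j$ and $t=L\varphi(j)$, and let $\Omega_j$ be the set $\Omega$ above. The offsets of every block are at most $2^{80BL}$. We apply Proposition \ref{key}, with $80B$ in place of $B$, to each of the $k^{13}$ chosen blocks, and let $X_j$ be the average of the resulting polynomials. By convexity of the variance,
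\[
\int X_j\gg\frac1{\varphi(j)},\qquad\Var X_j\ll_B\int X_j .
\]
By property (ii) and the choice of $j_0$, different $X_j$ have no nonzero frequency in common, so they are uncorrelated. Chebyshev's inequality, applied to the partial sums, now shows that $\sum_{j\in\mathcal{J}}X_j(\alpha)=\infty$ for almost every $\alpha$.

For such $\alpha$ we have $X_j(\alpha)>2^{1-L}$ for infinitely many $j$. Each of the averaged polynomials is at most $k$, so a proportion at least $2^{-L}/k\ge k^{-2}$ of them exceed $2^{-L}$ at $\alpha$. By property (iii), $\alpha\in\Omega_j$.

The measures of the exceptional sets in Lemma \ref{transfer} are summable over $j$. Hence for almost every $\alpha$ there are infinitely many $j$ such that
\[
\sigma\log\frac{P_N(\alpha)}{P_M(\alpha)}\ge\frac{L\varphi(j)}{20}\qquad\text{for some }M<N\le4^{40L}.
\]
Since the right hand side tends to infinity, so does $N$. Finally, $\log N\le56L$, and $\log\log N\le j$ for large $j$. The upper limit in \eqref{main} is therefore positive. The last assertion of the theorem follows from \eqref{main} by the triangle inequality and the monotonicity of $\varphi$.
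\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\subsection{A biased block}

For a finite set $\cA$ of positive integers, write $\Psi_\cA(\alpha)=\sum_{a\in\cA}f(a\alpha)$.

\begin{prop}\label{biased}
Let $\sigma=\pm1$, let $q\ge2$ be an integer, and let $W$ be large in terms of $q$. There is a finite set $\cA$ of positive integers such that:
\begin{enumerate}
\item[(i)] $|\cA|\ll_q(W/\log\log W)^2$;
\item[(ii)] $\int\min\{|\Psi_\cA-\sigma W|,q^6W\}\ll q^{-1/4}W$, and $\int|\Psi_\cA|\ll W$;
\item[(iii)] $\int|\Psi_{\cA'}|\ll q^5W$ for every initial segment $\cA'$ of $\cA$.
\end{enumerate}
\end{prop}

We first construct $\cA$ inside the set $\Z^4_+$ of lexicographically positive vectors. For a finitely supported real function $u$ on $\Z^4_+$, put $\Psi_u(\theta)=\sum_au(a)f(a\cdot\theta)$ for $\theta\in\T^4$.

Lewko and Radziwi\l\l\ \cite{LR} proved that for any $n\ge16$ distinct positive integers $m_i$, the matrix with entries $\gcd(m_i,m_j)^2/(m_im_j)$ has norm $O((\log\log n)^2)$. Up to the factor $\pi^2/12$, this is the Gram matrix of the functions $f(m_ix)$. Non-parallel vectors give orthogonal functions, so
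\begin{equation}\label{spectral}
\|\Psi_u\|_2\ll(\log\log n)\|u\|_2\qquad\text{if $u$ is supported on at most $n$ points.}
\end{equation}
We also need a counting lemma. Let $\mathcal{C}_U$ be the set of nonzero $x\in\Z^4$ with all $|x_i|<U$, and let $j\mathcal{C}_U=\{jx:x\in\mathcal{C}_U\}$.

\begin{lem}\label{cubelemma}
For every positive integer $j$ we have $\sum_{j'\ge1}|j\mathcal{C}_U\cap j'\mathcal{C}_U|\ll U^4$. For a finite set $\cD$ of positive integers, $\tau_U(a)=|\{d\in\cD:a\in d\mathcal{C}_U\}|$ satisfies $\sum_a\tau_U(a)^3\ll|\cD|U^4$.
\end{lem}

\begin{proof}
Let $j_1\le j_2,j_3$, and put $\ell=\operatorname{lcm}(j_1,j_2,j_3)/j_1$. A common point of the three dilates has the form $j_1x$ with $x\in\mathcal{C}_U$ divisible by $\ell$. There are at most $(3U/\ell)^4$ such points. Given $j_1$ and $\ell$, each of $j_2,j_3$ has the form $j_1\ell/i$ with $1\le i\le\ell$. The second claim follows since $\sum\ell^2\cdot\ell^{-4}<\infty$. For the first claim take $j_2=j_3$; given $j$ and $\ell$, there are at most $2\ell$ choices of $j'$.
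\end{proof}

\begin{proof}[Proof of Proposition \ref{biased}]
Let $U\to\infty$ through multiples of $q^3$; the symbols $o(\cdot)$ and $\sim$ refer to this limit, with $q$ fixed. Put $z=\sqrt{\log U}$, let $\pi(z)$ be the number of primes up to $z$, and set
\[
r=\big\lfloor(U^4/q^{10})^{1/\pi(z)}\big\rfloor,\qquad\cD=\Big\{\prod_{p\le z}p^{e_p}:0\le e_p<r\Big\},\qquad h=\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}.
\]
Then $r\ge e^z$ for large $U$, and $\Delta:=|\cD|\sim U^4/q^{10}$. By Mertens' theorem, $h$ is asymptotic to a constant multiple of $\log\log U$. Put $\delta=q^{-12}$. We prove the proposition for
\[
W=\delta h\Delta/2 .
\]
This suffices, since these values tend to infinity and the ratio of consecutive ones tends to $1$.

\medskip
\noindent\textbf{Step 1: real weights.} For $x\in\Z^4$ let $\rho_0(x)=\prod_{i=1}^4\max\{0,1-|x_i|/U\}$, and define
\[
\rho(x)=\begin{cases}\rho_0(x)&\text{if }\sigma=1,\\ \rho_0(x)\big(3-|\{i:q^3\mid x_i\}|\big)&\text{if }\sigma=-1.\end{cases}
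\]
We set $\rho=0$ at non-integer points. Then $\rho(0)=\sigma$ and $-1\le\rho\le3$. Away from the origin, $\rho$ can be negative only on $q^3\mathcal{C}_{U/q^3}$.

The function $V(\theta)=\sum_x\rho(x)e(x\cdot\theta)$ is a linear combination, with bounded coefficients, of $\prod_i\Phi_U(\theta_i)$ and of the four products in which one factor is replaced by $\Phi_{U/q^3}(q^3\theta_i)$. Since $\int\Phi_K^{3/4}\ll K^{-1/4}$,
\begin{equation}\label{Vbound}
\int|V|\ll1,\qquad\int|V|^{3/4}\ll(q^3/U^4)^{1/4}\ll(q^7\Delta)^{-1/4}.
\end{equation}

Let $u_0(a)=\delta\sum_{d\in\cD}\rho(a/d)$ for $a\in\Z^4_+$. By \eqref{fourier},
\[
\Psi_{u_0}(\theta)=-\frac\delta2\sum_{j\ge1}g(j)(V(j\theta)-\sigma),\qquad g=\sum_{m\ge1}\frac{1_{m\cD}}m .
\]
Let $g_0$ be the part of the last sum coming from those $m$ whose prime factors are all at most $z$. If such an $m$ has $b$ prime factors, counted with multiplicity, then $\|1_{m\cD}-1_\cD\|_2^2\le2b\Delta/r$. Over these $m$ we have $\sum1/m=h$ and $\sum b/m=h\sum_{p\le z}1/(p-1)\le hz$. Hence $\|g_0-h1_\cD\|_2\le hz\sqrt{2\Delta/r}$. Factoring off the primes larger than $z$, we also get $\|g-g_0\|_2^2\le\|g_0\|_2^2\sum_{m>z}m^{-2}$. Altogether
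\[
\|g-h1_\cD\|_2=o(h\sqrt\Delta).
\]
The first part of Lemma \ref{cubelemma} and Schur's test give $\|\sum_jc_j(V(j\theta)-\sigma)\|_2\ll U^2\|c\|_2$ for all $c\in\ell^2$. As $U^2\sim q^5\sqrt\Delta$, we obtain
\begin{equation}\label{realweights}
\Big\|\Psi_{u_0}-\sigma W+\frac W\Delta\sum_{d\in\cD}V(d\theta)\Big\|_2=o(W).
\end{equation}

\medskip
\noindent\textbf{Step 2: weights in $[0,1]$.} Let $u_1=\min\{1,\max\{0,u_0\}\}$. We have $|u_0|\le3\delta\tau_U$ and $|u_1-u_0|^2\le|u_0|^3+\delta^2\tau'^2$, where $\tau'(a)$ is the number of $d\in\cD$ with $a\in dq^3\mathcal{C}_{U/q^3}$. By Lemma \ref{cubelemma},
\[
\|u_1-u_0\|_2^2\ll(\delta^3+\delta^2q^{-12})\Delta U^4\ll(\delta\Delta/q)^2 ,
\]
and similarly $\|u_1\|_2\ll q^5\delta\Delta$ and $\|u_1\|_1\ll_q\Delta^2$. All these functions are supported on at most $U^9$ points. By \eqref{spectral}, $\|\Psi_{u_1}-\Psi_{u_0}\|_2\ll W/q$, and $\|\Psi_u\|_2\ll q^5W$ for every restriction $u$ of $u_1$.

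\medskip
\noindent\textbf{Step 3: rounding.} Put each $a\in\Z^4_+$ into $\cA$ independently with probability $u_1(a)$. The partial sums of
\[
\sum_a(1_\cA(a)-u_1(a))f(a\cdot\theta),
\]
taken in lexicographic order, form a martingale with values in $L^2(\T^4)$. By Doob's inequality, the maximum of their squared norms has expectation at most $4\|u_1\|_1$. The expectation of $|\cA|$ is $\|u_1\|_1$. So we can fix $\cA$ with $|\cA|\ll_q\Delta^2$ for which all the partial sums have norm $O_q(\Delta)=o(W)$.

This gives (i) and, on $\T^4$, also (iii). Moreover, \eqref{realweights} holds for $\Psi_{1_\cA}$ with $O(W/q)$ on the right hand side. By \eqref{Vbound} we get $\int|\Psi_{1_\cA}|\ll W$, and
\begin{align*}
\int\min\{|\Psi_{1_\cA}-\sigma W|,q^6W\}&\ll\frac Wq+W\int\min\{|V|,q^6\Delta\}\\
&\le\frac Wq+W(q^6\Delta)^{1/4}\int|V|^{3/4}\ll q^{-1/4}W .
\end{align*}

\medskip
\noindent\textbf{Step 4: passing to the integers.} For a large integer $G$, the map $a\mapsto a\cdot(G^3,G^2,G,1)$ is strictly increasing and positive on $\cA$. As $G\to\infty$, the distribution of $(G^3\alpha,G^2\alpha,G\alpha,\alpha)$ converges weakly to Lebesgue measure on $\T^4$. The integrals in (ii) and (iii) for the image of $\cA$ therefore converge to those over $\T^4$. To see this, approximate $f$ in $L^1$ by a continuous function; the resulting error is uniform in $G$. A sufficiently large $G$ gives the required set.
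\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(q_j)_{j\ge j_0}$ be a nondecreasing sequence of large integers which tends to infinity slowly, with $q_j\le j$. Let $\cA_j$ be given by Proposition \ref{biased} with $q=q_j$ and $W_j=2^j/q_j^6$; it is nonempty by (ii). Stage $j$ of our sequence consists of $q_j^6$ integer dilates of $\cA_j$, each chosen to lie above all earlier terms. Dilation does not change any of the integrals in the proposition.

Let $N$ be an index in stage $j$, lying in the dilate which follows $b$ complete ones. Then
\[
\log P_N=\sigma\Big(\sum_{j_0\le i<j}2^i+bW_j\Big)+\sum_{j_0\le i\le j}\mathcal{E}_i ,
\]
where $\mathcal{E}_i$ is the error from stage $i$. By (ii), (iii) and the subadditivity of $\min\{|x|,2^i\}$,
\[
\int|\mathcal{E}_i|\ll2^i,\qquad\int\min\{|\mathcal{E}_i|,2^i\}\ll2^iq_i^{-1/4}.
\]
It follows that
\[
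\int\min\Big\{2^{-j}\Big|\sum_i\mathcal{E}_i\Big|,1\Big\}\ll\sum_{j_0\le i\le j}\min\{2^{i-j},q_i^{-1/4}\}\to0\qquad\text{as }j\to\infty .
\]
Thus $\sigma\log P_N\ge2^{j-1}$ outside a set whose measure tends to zero, uniformly for $N$ in stage $j$.

By (i), there are constants $C(q)$, increasing in $q$, such that $\sqrt N\le C(q_j)2^j/\log j$. We also have $N\ge j-j_0$. If $q_j$ grows slowly enough, then $\log\log N\ll\log j$ and, for large $j$,
\[
\sqrt N\,\omega(N)\ll2^jC(q_j)\sup_{n\ge j/2}\frac{\omega(n)}{\log\log n}=o(2^j).
\]
This proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} C. Aistleitner and B. Borda, \emph{Maximizing Sudler products via Ostrowski expansions and cotangent sums}, arXiv:2104.01379.

\bibitem{AHL} C. Aistleitner, R. Hofer and G. Larcher, \emph{On parametric Thue--Morse sequences and lacunary trigonometric products}, arXiv:1502.06738.

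\bibitem{AL} C. Aistleitner and G. Larcher, \emph{Metric results on the discrepancy of sequences $(a_n\alpha)_{n\ge1}$ modulo one for integer sequences $(a_n)_{n\ge1}$ of polynomial growth}, Mathematika 62 (2016), 478--491.

\bibitem{AL2} C. Aistleitner and G. Larcher, \emph{Additive energy and irregularities of distribution}, Unif. Distrib. Theory 12 (2017), 99--107.

\bibitem{ALPST} C. Aistleitner, G. Larcher, F. Pillichshammer, S. Saad Eddin and R. F. Tichy, \emph{On Weyl products and uniform distribution modulo one}, Monatsh. Math. 185 (2018), 365--395.

\bibitem{BO} B. Borda, \emph{On the distribution of Sudler products and Birkhoff sums for the irrational rotation}, arXiv:2104.06716.

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{On a paper of Erd\H os and Szekeres}, J. Anal. Math. 136 (2018), 253--271.

\bibitem{ESZ} P. Erd\H os and G. Szekeres, \emph{On the product $\prod_{k=1}^n(1-z^{a_k})$}, Acad. Serbe Sci. Publ. Inst. Math. 13 (1959), 29--34.

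\bibitem{GA} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde 23 (1949), 13--38.

\bibitem{GKN} S. Grepstad, L. Kaltenb\"ock and M. Neum\"uller, \emph{A positive lower bound for $\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\varphi|$}, Proc. Amer. Math. Soc. 147 (2019), 4863--4876.

\bibitem{HM} M. Hauke-Treuer and M. Munsch, \emph{Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers}, arXiv:2611.41149.

\bibitem{KN} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. 66 (1956), 88--110.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. 305 (2017), 280--297.

\bibitem{LU} D. S. Lubinsky, \emph{The size of $(q;q)_n$ for $q$ on the unit circle}, J. Number Theory 76 (1999), 217--247.

\bibitem{MA} J. M. Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. (3) 21 (1970), 540--556.

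\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{SA} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012), 627--655.

\bibitem{SU} C. Sudler, Jr., \emph{An estimate for a restricted partition function}, Quart. J. Math. Oxford (2) 15 (1964), 1--10.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
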